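\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gh}{\mathrm{GH}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\diag}{diag}

\title{The exact Gromov--Hausdorff distance between spheres\\in a linear range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1\le n<k$, the Gromov--Hausdorff distance between the unit spheres $S^n$ and $S^k$ with their geodesic metrics is at least $\frac12\arccos\left(\frac{-1}{n+1}\right)$, by a quantitative Borsuk--Ulam theorem. For $n\ge2$, the exact distance has been known only when $k=n+1$.

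We prove that this lower bound is attained whenever $n<k\le(1+\alpha)n$, where $\alpha>0$ is an absolute constant. This determines the distance exactly for a positive proportion of all pairs of dimensions, and the range is best possible up to the value of $\alpha$. Our correspondences are built around a family of regular simplices parametrized by the equilibria of a matching game.
\end{abstract}

\section{Introduction}

The Gromov--Hausdorff distance $d_\gh(X,Y)$ is the basic way to compare two compact metric spaces, both in metric geometry and in the analysis of shapes \cite{BBI}. It is rarely known exactly. The main test case is that of unit spheres with the geodesic metric, introduced by Lim, M\'emoli, and Smith \cite{LMS}. They proved that
\begin{equation}\label{eq:lower}
2\,d_\gh(S^n,S^k)\ \ge\ \zeta_n:=\arccos\left(\frac{-1}{n+1}\right)\qquad\text{for }1\le n<k,
\end{equation}
and that equality holds for $(n,k)=(1,2),(1,3),(2,3)$. Here $\zeta_n$ is the edge length of a regular simplex inscribed in $S^n$.

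Adams et al.\ \cite{polymath} refined this to $2\,d_\gh(S^n,S^k)\ge c_{n,k}\ge\zeta_n$, where $c_{n,k}$ is the infimal scale at which the Vietoris--Rips complex of $S^n$ receives an odd map from $S^k$. They asked whether the first inequality is always an equality. Harrison and Jeffs \cite{HJ} proved that it is when $n=1$. They also gave upper bounds for all pairs, and asked how the distance behaves when $k-n$ is fixed and $n$ grows.

Rodr\'iguez Mart\'in \cite{RM} then settled the pair $(3,4)$. Kim, Lim, and M\'emoli \cite{KLM} proved equality in \eqref{eq:lower} for $k=n+1$ and every $n$, and showed that $2\,d_\gh(S^n,S^k)\to\frac\pi2$ when $0<k-n=o(n)$. In the opposite direction, Lim, M\'emoli, and Wang \cite{LMW1} proved that
\begin{equation}\label{eq:LMW}
d_\gh(S^n,S^k)\ \ge\ \frac\pi2-\sqrt{\frac nk}\left(\frac\pi2+\sqrt{\log\frac{ek}{n}}\right),
\end{equation}
and deduced that the bound $c_{n,k}$ is not sharp when $n\ge3$ and $k/n$ is large. In \cite{LMW2} they showed that $c_{n,k}=\zeta_n$ for $0<k-n\le2\log_2n-O(1)$. None of these works determines the distance for a pair with $n\ge2$ and $k\ge n+2$.

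\paragraph{Exact results.}
Our main theorem determines the distance throughout a linear range.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$ such that, whenever $n<k\le(1+\alpha)n$,
\[
2\,d_\gh(S^n,S^k)=\arccos\left(\frac{-1}{n+1}\right),\quad\text{or equivalently}\quad \pi-2\,d_\gh(S^n,S^k)=\arccos\left(\frac1{n+1}\right).
\]
\end{theorem}

The theorem covers a positive proportion of the pairs $n<k\le K$ as $K\to\infty$. In particular, it answers the fixed-gap question of Harrison and Jeffs with an exact formula for all large $n$. The constant $\alpha$ given by our proof is very small, and we have not computed it.

\paragraph{The length of the first plateau.}
If $k\ge100n$, then \eqref{eq:LMW} gives $2\,d_\gh(S^n,S^k)>\frac{2\pi}3\ge\zeta_n$. So only the constant in Theorem \ref{thm:main} can be improved.

\begin{corollary}
The number of $k>n$ for which $2\,d_\gh(S^n,S^k)=\zeta_n$ is $\Theta(n)$.
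\end{corollary}

Since $c_{n,k}$ lies between $\zeta_n$ and $2\,d_\gh(S^n,S^k)$, we also obtain the following.

\begin{corollary}
If $n<k\le(1+\alpha)n$, then $2\,d_\gh(S^n,S^k)=c_{n,k}=\zeta_n$.
\end{corollary}

Thus \cite[Question 8.1]{polymath} has a positive answer in a linear range, and the first plateau of $c_{n,k}$ studied in \cite{LMW2} has at least linear length. Lim, M\'emoli, and Wang \cite[Question 2]{LMW1} ask for the dimension $k$ from which the topological bound always fails to be sharp. They bound it by $O(n)$ for $n\ge3$, and the corollary shows that it exceeds $(1+\alpha)n$.

\paragraph{Our methods.}
Consider an odd map $S^k\to S^n$ of distortion $\zeta_n$. By the Borsuk--Ulam theorem, its local averages must vanish somewhere, and its limiting values at such a point form a regular simplex. So we need an odd family of regular simplices over a zero set of dimension about $k-n$. The obvious candidate for the zero set is a great sphere, but a $K$-theoretic obstruction rules out spheres once $k-n$ exceeds about $2\log_2n$ \cite[Theorem B]{LMW2}.

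We use a different zero set: the equilibria of a game in which players compete for pairs of vertices (Section \ref{sec:game}). Moving around this set exchanges the vertices in a pair, and these exchanges let us build the family (Section \ref{sec:family}). The construction was suggested by the Barratt--Priddy theorem \cite{BP} and by Razborov's work on the pigeonhole principle \cite{Razborov}, although it uses neither.

The resulting simplices move far too quickly. We slow them down by corrugating the zero set, in the spirit of Nash \cite{Nash} and Assouad \cite{Assouad} (Section \ref{sec:spread}). There is room for this because the simplices are needed only in a tube of polynomially small radius. Outside that tube, random linear maps suffice (Section \ref{sec:framework}).

\section{Background}

The \emph{distortion} of a relation $R\subseteq S^k\times S^n$ is
\[
\dis(R)=\sup_{(x,y),(x',y')\in R}\big|d(x,x')-d(y,y')\big|,
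\]
where $d$ is geodesic distance. A \emph{correspondence} is a relation that projects onto both factors, and $2\,d_\gh(S^n,S^k)$ is the infimum of the distortions of correspondences \cite[Theorem 7.3.25]{BBI}. We have
\begin{equation}\label{eq:flip}
d(x,x')-d(y,y')=d(y,-y')-d(x,-x').
\end{equation}
So for a relation invariant under $(x,y)\mapsto(-x,-y)$, it suffices to bound the difference from one side.

We write $m=k-n$, $V=\R^{n+1}$ and $W=\R^m$. Points of $S^k\subseteq V\oplus W$ are written $x=(v,w)$, and $S^n$ is the unit sphere of $V$. Put $\tau=\frac1{n+1}$. A \emph{regular simplex} is a set of $n+2$ points of $S^n$ with pairwise inner products $-\tau$. Its vertices sum to zero.

The letters $C$ and $c$ denote positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\clip(t)=\max\{0,\min\{t,1\}\}$. A \emph{$\delta$-net} of a set is a subset that comes within $\delta$ of each of its points. We use the following standard facts.

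\begin{itemize}
\item \emph{Concentration} \cite[Chapter 5]{Meckes}. Consider the uniform measure on a unit sphere, on $SO(n_1)$, or on $SO(n_1)\times SO(n_2)$, with all dimensions at least $n/5$ and with the Hilbert--Schmidt metric on the groups. A $K$-Lipschitz function differs from its mean by more than $t$ with probability at most $2\exp(-cnt^2/K^2)$.
\item \emph{Uniform convergence} \cite[Section 8.3]{Vershynin}. For $N$ independent samples and a class of sets of VC dimension $D$, the expected largest difference between frequency and probability is at most $C\sqrt{D/N}$. The class cuts out at most $\sum_{i\le D}\binom Ni$ subsets of any $N$ points.
\item \emph{Snowflakes} \cite{Schoenberg}. A finite Euclidean metric raised to a power in $(0,1)$ is again Euclidean.
\item \emph{Extension} (Kirszbraun). A Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant.
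\item \emph{Reach} \cite[Theorems 4.8 and 4.18]{Federer}. Let $X$ be a compact submanifold with $\dist(y-x,T_xX)\le|y-x|^2/(2\rho)$ for all $x,y\in X$. Then the nearest-point map to $X$ is well defined and $2$-Lipschitz on the $\rho/2$-neighborhood of $X$.
\end{itemize}

We also need a projection lemma of the kind proved by Hunt and Kaloshin \cite{HK}. We include the proof because the constants must not depend on the dimension.

\begin{lemma}\label{lem:proj}
Let $0<\eta\le1$, $\Lambda\ge2$ and $D\ge1$. Let $X$ be a subset of the unit ball of a Euclidean space with a $\delta$-net of size at most $(\Lambda/\delta)^D$ for each $\delta\in(0,1]$. If $M\ge24D/\eta$, there is a linear map $\Pi$ to $\R^M$ such that every nonzero $x\in X$ satisfies
\[
c\,(|x|/\Lambda)^\eta\le|\Pi x|/|x|\le C\,(\Lambda/|x|)^\eta.
\]
\end{lemma}

\begin{proof}
For $l\ge0$, let $X_l$ be a $2^{-l}$-net and put $Y_l=X_l\cup(X_l-X_{l+1})$ and $t_l=e(2^{l+1}\Lambda)^{\eta/4}$. Let $\Pi$ have independent Gaussian entries of variance $1/M$. For fixed $y\ne0$ and $t\ge e$, the ratio $|\Pi y|/|y|$ lies outside $[1/t,t]$ with probability at most $2(e/t)^M$. Since $|Y_l|\le2(2^{l+1}\Lambda)^{2D}$, some $\Pi$ changes lengths in $Y_l$ by a factor of at most $t_l$ for every $l$.

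Given $x\in X$, choose $x_l\in X_l$ within $2^{-l}$ of $x$. Telescoping gives $|\Pi(x-x_l)|\le C_1t_l2^{-l}$ for an absolute $C_1\ge1$. The upper bound follows by taking $2^{-l}\le|x|<2^{1-l}$. For the lower bound, take the least $l$ with $4C_1t_l^22^{-l}\le|x|$. Then $|\Pi x|\ge|x|/(4t_l)$. Moreover $2^l\le C\Lambda/|x|^2$, so $t_l\le C(\Lambda/|x|)^{\eta}$.
\end{proof}

\section{Correspondences induced by families of simplices}\label{sec:framework}

We first show that it is enough to work near the zeros of a vector field $b$. There we relate each point to a vertex of a given simplex, and elsewhere we use a generic vector. In both cases we then move the chosen vector slightly in the direction of $b$. Away from the zeros of $b$, this movement makes up for the small negative inner products between generic vectors.

For the rest of the paper, put
\[
r=10^{-8},\qquad L=n^{1/200},\qquad \lambda=n^{-1/5}.
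\]
A \emph{short combination} of a set of vectors is a linear combination of at most three of them with coefficients in $[-1,1]$.

\begin{theorem}\label{thm:framework}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $0<\eta\le1$ and $0<\varepsilon\le\min\{\varepsilon_0,\eta/200\}$. Let $n$ be large in terms of $\varepsilon$, and let $1\le m\le\varepsilon n$. Let $b\colon S^k\to V$ be odd and $L^7$-Lipschitz, with $|b(x)-v|\le2r$ everywhere and $b(x)=v$ when $|v|\ge4r$.

Suppose that each point $x$ of the \emph{core} $\core=\{|b|\le L^{-6}\}$ carries a regular simplex $\Delta(x)$, with $\Delta(-x)=-\Delta(x)$, and a set $M(x)$ of at most $3n$ vectors in the unit ball of $V$. Suppose that for all $x,x'\in\core$, $u\in\Delta(x)$ and $u'\in\Delta(x')$:
\begin{enumerate}
\item[(a)] if $|x-x'|\le\eta$, then $\ip u{u'}\ge-\tau-|x-x'|/25$, and $u'$ is within $|x-x'|/50$ of a short combination of $M(x)$;
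\item[(b)] if $d(x,x')\le\frac{2\pi}3$, then $\ip u{u'}\ge-2\varepsilon-0.36\,d(x,x')$;
\item[(c)] the union of all the $\Delta(x)$ has an $\varepsilon$-net of size at most $\exp(\varepsilon^3n)$.
\end{enumerate}
Then $2\,d_\gh(S^n,S^k)\le\zeta_n$.
\end{theorem}

\begin{proof}
The core is nonempty by the Borsuk--Ulam theorem, and $|v|\le3r$ on it. Define
\[
B(x)=L^{-8}b(x)+\tfrac1{100}\,(|v|-4r)_+\,v/|v|.
\]
This map is odd and $\frac1{50}$-Lipschitz, and $|B|\le0.011$. Outside the core, $|B|\ge L^{-14}$.

\medskip\noindent\textbf{Step 1: choosing a unit vector $a(x)$.}
For $x\in\core$, choose $a(x)\in\Delta(x)$ with $\ip{a(x)}{B(x)}\ge0$, in such a way that $a$ is odd. This is possible because the vertices sum to zero.

For the other points, fix an antipodal $\frac1n$-net of $S^k\setminus\core$ of size at most $\exp(Cn\log n)$, and an odd map $x\mapsto\bar x$ sending each point to a net point within $\frac1n$. Choose one representative from each antipodal pair in the net. For a representative $y=(v,w)$, let $y^\circ$ be a nearest point of $\core$. Say that a unit vector \emph{passes at $y$} if
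\begin{itemize}
\item its inner products with $v$, $B(y)$ and all vectors of $M(y^\circ)$ have absolute value at most $\lambda$, and
\item its inner products with all points of the net in (c) have absolute value at most $\varepsilon$.
\end{itemize}
By concentration, a random unit vector in a subspace of dimension at least $n/2$ fails with probability at most $\exp(-n^{0.55})$.

Put $J=\lceil\sqrt n\rceil$. Choose random orthonormal vectors $t_1,\dots,t_J\in V$, and let $V'$ be their orthogonal complement in $V$. Then let $A_1,\dots,A_J$ be independent random rotations of $V\oplus W$, each followed by orthogonal projection to $V'$. Call $i$ \emph{good for $y$} if $t_i$ passes at $y$ and
\[
|A_iy|^2\ge0.99,\qquad \frac{A_iy}{|A_iy|}\text{ passes at }y,\qquad|\ip{A_iy}{A_{i'}y}|\le\lambda\ \text{ for all }i'<i.
\]
Given all earlier choices, the condition on $t_i$ fails with probability at most $2\exp(-n^{0.55})$, and so do the conditions on $A_i$. If $y$ has no good index, then one of these two kinds of failure occurs at least $J/2$ times. This has probability at most $\exp(-n^{1.04})$. We can therefore fix the $t_i$ and $A_i$ so that every representative has a good index $i$. Put
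\[
a(y)=\frac{\sqrt3}2\,\frac{A_iy}{|A_iy|}+\frac12\,t_i,\qquad a(-y)=-a(y),\qquad a(x)=a(\bar x).
\]
We give $-y$ the same index as $y$. For $x\notin\core$ we then have
\begin{equation}\label{eq:own}
|\ip{a(x)}{B(x)}|\le2\lambda,\qquad|\ip{a(x)}v|\le2\lambda.
\end{equation}

\medskip\noindent\textbf{Step 2: inner products.}
Write $\theta=d(x,x')$, $a=a(x)$ and $a'=a(x')$. We claim that
\begin{align}
\ip a{a'}&\ge-0.8&&\text{if }\theta\le\tfrac{2\pi}3,\label{eq:far}\\
\ip a{a'}&\ge-0.8\sin\theta-\tau&&\text{if }\theta\le\tfrac\pi2\text{ and }x,x'\in\core,\label{eq:cc}\\
\ip a{a'}&\ge-0.8\sin\theta-7\lambda&&\text{if }\theta\le\tfrac\pi2.\label{eq:near}
\end{align}
Recall that $\theta\le\frac\pi2\sin\theta$ on $[0,\frac\pi2]$. Replacing $x$ by $\bar x$ changes distances by $O(1/n)$, which is negligible beside $\lambda$.

\smallskip\noindent\emph{Case 1: both points lie in $\core$.}
Condition (b) gives \eqref{eq:far}. If $|x-x'|\le\eta$, then (a) gives \eqref{eq:cc}. Otherwise (b) gives $\ip a{a'}\ge-0.37\theta$, and \eqref{eq:cc} again follows.

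\smallskip\noindent\emph{Case 2: only $x'$ lies in $\core$.}
Negating both points if needed, we may assume that $y=\bar x$ is a representative. If $|y-x'|\le\eta/2$, then $|y^\circ-x'|\le2|y-x'|\le\eta$, so (a) gives $|\ip a{a'}|\le6\lambda+|y-x'|/25$. Otherwise (c) gives $|\ip a{a'}|\le3\varepsilon\le|y-x'|/25$. Either bound is sufficient.

\smallskip\noindent\emph{Case 3: neither point lies in $\core$.}
Let $y=\bar x$ and $y'=\bar x'$ have indices $i\ge i'$ and distance $\theta'$. Suppose first that $i>i'$. Writing $y'=y\cos\theta'+y^\perp\sin\theta'$ with $|y^\perp|=1$, we get $\ip{A_iy}{A_{i'}y'}\ge-\lambda-\sin\theta'$. Hence $\ip a{a'}\ge-\lambda-0.76\sin\theta'$.

Now suppose that $i=i'$. The components of $y$ and $y'$ in $\ker A_i$ have length at most $0.1$, so $\ip{A_iy}{A_iy'}\ge\cos\theta'-0.01$. For $\theta\le\frac{2\pi}3$ this gives $\ip a{a'}\ge\frac34(\cos\theta'-0.02)-\frac14$. Both \eqref{eq:far} and \eqref{eq:near} follow.

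\medskip\noindent\textbf{Step 3: a map of distortion $\zeta_n$.}
Define the odd map
\[
f(x)=\frac{a(x)+B(x)}{|a(x)+B(x)|}.
\]
The denominator is at least $1$. Outside the core, this follows from \eqref{eq:own} and $|B|^2\ge n^{-0.14}$. With $B=B(x)$ and $B'=B(x')$, we have
\[
\ip{a+B}{a'+B'}\ge\ip a{a'}+\ip aB+\ip{a'}{B'}+\tfrac12\big(|B|^2+|B'|^2\big)-2|B-B'|-\tfrac12|B-B'|^2.
\]
Suppose that $\theta\le\frac\pi2$. The last two terms together cost at most $0.1\sin\theta$. If both points lie in the core, apply \eqref{eq:cc}. Otherwise the term $\frac12(|B|^2+|B'|^2)$ is at least $11\lambda$, which covers the errors in \eqref{eq:own} and \eqref{eq:near}. In either case,
\[
\ip{f(x)}{f(x')}\ge-\tau-0.9\sin\theta\ge-\tau\cos\theta-\sqrt{1-\tau^2}\,\sin\theta=\cos(\zeta_n+\theta).
\]
So $d(f(x),f(x'))\le\zeta_n+\theta$ when $\theta\le\pi-\zeta_n$. For larger $\theta$ this inequality is trivial. By \eqref{eq:flip}, the graph of $f$ has distortion at most $\zeta_n$.

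\medskip\noindent\textbf{Step 4: covering $S^n$.}
Regard $S^n$ as the subsphere $w=0$ of $S^k$, and put $\gamma=10^{-6}$. For $\xi\in S^n$, let $x_\xi$ be a point with $d(f(x_\xi),\xi)\le0.1$ if one exists, and let $x_\xi=0$ otherwise. Make these choices odd in $\xi$. Define
\[
f^*(\xi)=\frac{\xi+\gamma x_\xi}{|\xi+\gamma x_\xi|}.
\]
Since $d(f^*(\xi),\xi)\le2\gamma$, the pairs $(f^*(\xi),\xi)$ have distortion at most $4\gamma$. Let $x\in S^k$ and $\delta=d(f(x),\xi)$. By \eqref{eq:flip}, it remains to prove that
\begin{equation}\label{eq:cross}
d(x,f^*(\xi))\le\tfrac\pi2+\delta.
\end{equation}
When $|v|\ge3r$ we have $\ip{b(x)}v\ge0$. Together with \eqref{eq:own}, this shows that $\ip{f(x)}x\ge-3r$ everywhere, and that $\ip{f(x)}x\ge2\cdot10^{-5}$ when $|v|\ge\frac1{20}$.

Suppose that $\delta>0.1$. If $|v|\ge\frac1{20}$, then $d(x,f(x))\le\frac\pi2-2\gamma$, and \eqref{eq:cross} follows from the triangle inequality. If $|v|<\frac1{20}$, then $d(x,\xi)\le\frac\pi2+0.06$, which also gives \eqref{eq:cross}.

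Suppose that $\delta\le0.1$. Then $x_\xi\ne0$ and $d(a(x),a(x_\xi))\le0.23$. Applying \eqref{eq:far} to $x$ and $-x_\xi$ shows that $\ip x{x_\xi}>\frac12$. Also $d(x,\xi)\le\frac\pi2+4r+\delta$. Therefore
\[
\ip x{\xi+\gamma x_\xi}\ge-\sin\delta-4r+\tfrac\gamma2\ge-(1-\gamma)\sin\delta.
\]
As $|\xi+\gamma x_\xi|\ge1-\gamma$, this gives \eqref{eq:cross}. So the pairs $(x,f(x))$ and $(f^*(\xi),\xi)$ form a correspondence of distortion at most $\zeta_n$.
\end{proof}

\section{A matching game}\label{sec:game}

In this section there are $N$ players and $P$ slots, with $P$ much smaller than $N$. At any moment only a few players are active, and each active player needs a slot of its own. A player must keep its slot for as long as it stays active. We cannot arrange this as a function of the set of active players. We can arrange it on the solution set of an equation, because that set may have many sheets.

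Call $a\in[0,1]^N$ \emph{sparse} if it has at most $j$ nonzero entries.

\begin{lemma}\label{lem:game}
Let $2\le N\le n$ and $P\le n$. Suppose that $2\le2j\le T\le2^{-22}P$ and $\sum_{i\le j}\binom Ni\le2^T$. There are slots $h(i,\ell)\in[P]$, for $i\in[N]$ and $\ell\in[T]$, and an $n^C$-Lipschitz map $\Xi\colon[0,1]^N\times\R^P\to\R^P$ with $|\Xi|\le n^3$, with the following property.

Call $(a,z)$ an \emph{equilibrium} if $a$ is sparse and $|z-\Xi(a,z)|\le1$. At every equilibrium, each player $i$ with $a_i=1$ has a position $\ell_i\in[T]$, such that:
\begin{enumerate}
\item[(a)] the slots $h(i,\ell_i)$ are distinct, and $\sum_i\ell_i<T$;
\item[(b)] if $(a',z')$ is another equilibrium with $|z-z'|\le\frac1{12}$, and $a_i=a_i'=1$, then $\ell_i=\ell_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Think of $h(i,1),h(i,2),\dots$ as the preference list of player $i$. We choose the lists to have the following property.
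\begin{itemize}
\item[$(*)$] Take initial segments of at most $j$ lists, of total length at most $2T$. Then fewer than $T/2$ of these entries have the same slot as another of these entries.
\end{itemize}
Independent uniform entries work. Indeed, there are at most $2^{3T}$ choices of initial segments. If one violates $(*)$, then at least $T/4$ of its entries repeat an earlier one, which has probability at most $2^{2T}(2T/P)^{T/4}$. Finally, $2^{5T}(2T/P)^{T/4}<1$.

The coordinate $z_h$ will point at the player who holds slot $h$. Define
\[
\mu_{i\ell}=\clip\big(12\,|z_{h(i,\ell)}-i|-3\big),\qquad
\rho_i=\min\Big\{Ta_i,\ \min_{\ell\in[T]}\,(\ell+T\mu_{i\ell})\Big\}.
\]
So $\mu_{i\ell}$ is $0$ when the pointer is within $\frac14$ of $i$, and is $1$ when it is at least $\frac13$ away. The number $\rho_i$ measures how far down its list player $i$ searches. We cap the total search at $T$, and define the \emph{pressure} $\pi_{i\ell}$ on each entry by
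\[
\tilde\rho_i=\frac{T\rho_i}{\max\{T,\sum_{i'}\rho_{i'}\}},\qquad\pi_{i\ell}=\clip(\tilde\rho_i-\ell+1).
\]
The total pressure is $\sum_i\tilde\rho_i\le T$. Let $\kappa$ be the odd, continuous, piecewise linear function on $\R$ with value $T+1$ on $[\frac14,\frac13]$, value $1$ on $[\frac12,\infty)$, and linear pieces on $[0,\frac14]$ and $[\frac13,\frac12]$. Put
\[
\Phi_h=\sum_{(i,\ell)\,:\,h(i,\ell)=h}\pi_{i\ell}\,\kappa(i-z_h),\qquad\Xi=2N\Phi.
\]
The size and Lipschitz bounds on $\Xi$ are immediate.

Fix an equilibrium. We have $\Phi_h\le0$ if $z_h\ge N$, and $\Phi_h\ge0$ if $z_h\le1$. So $|z_h|\le N$, and hence $|\Phi_h|<1$. Now consider an entry $(i,\ell)$ with pressure $1$ and slot $h$. We make two observations.

First, $|z_h-i|\notin[\frac14,\frac13]$. Otherwise player $i$ would contribute at least $T+1$ to $\Phi_h$ in one direction. Every other player is at least $\frac23$ from $z_h$, so together they would contribute at most $T$ in absolute value. In particular, $\mu_{i\ell}\in\{0,1\}$.

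Second, if $\mu_{i\ell}>0$, then some other entry with positive pressure has slot $h$. Otherwise we would have $|\Phi_h|=|\kappa(i-z_h)|\ge1$.

Suppose for contradiction that $\sum\rho_i\ge T$, so that $\sum\tilde\rho_i=T$. The entries with positive pressure form initial segments of at most $j$ lists, of total length between $T$ and $T+j$. If $(i,\ell)$ is not the last entry of its segment, then $\ell<\tilde\rho_i\le\ell+T\mu_{i\ell}$. So it has pressure $1$ and $\mu_{i\ell}>0$. By the second observation, at least $T-j\ge T/2$ entries share their slot, contradicting $(*)$.

Thus $\sum\rho_i<T$ and $\tilde\rho=\rho$. If $a_i=1$, then $\rho_i=\ell+T\mu_{i\ell}<T$ for some $\ell$, which we call $\ell_i$. This entry has pressure $1$ and $\mu_{i\ell_i}<1$. So $\mu_{i\ell_i}=0$ and $\rho_i=\ell_i$. All earlier entries have pressure $1$ and $\mu_{i\ell}>0$. By the first observation,
\[
|z_{h(i,\ell_i)}-i|<\tfrac14,\qquad|z_{h(i,\ell)}-i|>\tfrac13\quad\text{for }\ell<\ell_i.
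\]
Both (a) and (b) follow.
\end{proof}

\section{A family of regular simplices}\label{sec:family}

We now use the game to build the simplices. Their dependence on the parameter will only be polynomially Lipschitz. However, we also construct a map $\Psi$ to a space of small dimension that separates any two parameters whose simplices conflict.

\begin{proposition}\label{prop:family}
There is an absolute integer $C_0\ge1$ with the following property. For every $\varepsilon>0$ there is $\alpha>0$ such that, for all large $n$ and all $1\le m\le\alpha n$, the following objects exist.
\begin{itemize}
\item Euclidean spaces $V_0$ and $V_*$ of dimension at most $\varepsilon n$. Let $\Sigma$ be the unit sphere of $V_0\oplus W$, and write $\omega=w/|w|$ for $p=(v,w)\in\Sigma$.
\item Odd $n^{C_0}$-Lipschitz maps $\beta\colon\Sigma\to V_0$ and $\Psi\colon\Sigma\to V_*$, with $|\beta(p)-v|\le\frac1n$ and $|\Psi|\le1$.
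\item For each $p$ in $Z=\{|\beta|\le n^{-4}\}$, a regular simplex $\Delta(p)$, with $\Delta(-p)=-\Delta(p)$, and a set $M(p)$ of at most $3n$ vectors in the unit ball of $V$.
\item A pseudometric $\rho$ on $Z$.
\end{itemize}
For all $p,p'\in Z$, $u\in\Delta(p)$ and $u'\in\Delta(p')$, they satisfy:
\begin{enumerate}
\item[(i)] $\ip u{u'}\ge-\varepsilon-d(\omega,\omega')/\pi$;
\item[(ii)] $\ip u{u'}\ge-\tau-4\rho(p,p')$, and $u'$ is within $2\rho(p,p')$ of a short combination of $M(p)$;
\item[(iii)] $\rho(p,p')\le n^{C_0}|p-p'|$, and if $|\omega-\omega'|\le1$ then $\rho(p,p')\le C_0|\Psi(p)-\Psi(p')|^2+2n^{-1/20}$;
\item[(iv)] the union of all the $\Delta(p)$ has an $\varepsilon$-net of size at most $\exp(\varepsilon^3n)$.
\end{enumerate}
\end{proposition}

The proof occupies this section. We may assume that $\varepsilon$ is small. It suffices to prove (i) with $C\varepsilon$ in place of $\varepsilon$, since we can then rescale $\varepsilon$. Put
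\[
Q=\lfloor n/4\rfloor,\quad N=n+1-Q,\quad P=\lfloor\varepsilon^2n\rfloor,\quad T=\lfloor\varepsilon^4n\rfloor,\quad j=\lfloor\varepsilon^5n\rfloor,\quad\alpha=\varepsilon^{11}.
\]
These values satisfy the hypotheses of Lemma \ref{lem:game}.

\subsection{The parameter space}

We begin with three random choices.

First, put $\vartheta=j/(10n)$. There are vectors $q_1,\dots,q_N\in W$ of length at most $n$ such that, for all unit vectors $\omega,\omega'\in W$:
\begin{itemize}
\item at most $j$ indices satisfy $|\ip{q_i}\omega|\le2\vartheta$;
\item at most $(d(\omega,\omega')/\pi+\varepsilon)N$ indices have $\ip{q_i}\omega$ and $\ip{q_i}{\omega'}$ of opposite signs.
\end{itemize}
Independent standard Gaussian vectors work by uniform convergence. The relevant classes have VC dimension $O(m)$, and $\sqrt{m/n}$ is much smaller than $j/n$. Define
\[
\phi_i(\omega)=\tfrac\pi2\max\{-1,\min\{\ip{q_i}\omega/\vartheta,1\}\},\qquad a_i(\omega)=\clip\big(2-|\ip{q_i}\omega|/\vartheta\big).
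\]
Then $\phi$ is odd, and $a$ is even and sparse. Say that $i$ is \emph{turning} if $|\phi_i|<\frac\pi2$. In that case $a_i=1$.

Second, there is a space $V_0$ of dimension at most $C(P+m)$, together with linear maps $B_\omega\colon\R^P\to V_0$ that depend linearly on $\omega\in W$, such that $\frac12\le|B_\omega z|\le2$ for all unit $\omega$ and $z$. A normalized Gaussian bilinear map works, by a union bound over nets of the two spheres. Then $S(\omega)=B_\omega(B_\omega^\top B_\omega)^{-1/2}$ is an isometric embedding, and it is odd and $C$-Lipschitz in $\omega$.

Third, there is an isometric embedding $G\colon\R^P\to\R^N$ such that any $j$ of its rows form a matrix of norm at most $\frac12$. A random embedding works, by concentration and a union bound over at most $2^TC^{P+j}$ pairs of unit vectors.

For $p=(v,w)\in\Sigma$, put $z(p)=n^4S(\omega)^\top v$ and
\[
\beta(p)=v-n^{-4}\clip(4|w|-2)\,S(\omega)\,\Xi\big(a(\omega),z(p)\big),
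\]
where the second term is zero for $|w|\le\frac12$. The map $z$ is even. So $\beta$ is odd and $n^C$-Lipschitz, and $|\beta-v|\le\frac1n$. If $p\in Z$, then $|v|\le\frac2n$. Applying $S(\omega)^\top$ to $\beta(p)$ shows that $(a(\omega),z(p))$ is an equilibrium. So each turning index $i$ receives a slot $h(i)=h(i,\ell_i)$.

The \emph{state} $s=s(p)$ consists of the angles $\phi_i$ and the positions $\ell_i$ of the turning indices. The state $\bar s$ of $-p$ has the opposite angles and the same positions. Let $e_i$ and $g_h$ be the standard bases of $\R^N$ and $\R^P$. Encode the state by the isometric embedding
\[
F(s)\colon\R^N\to\R^N\oplus\R^P,\qquad F(s)e_i=\sin\phi_i\;e_i+\cos\phi_i\;g_{h(i)},
\]
where the last term is absent if $i$ is not turning. We compare states using
\[
d_\infty(s,s')=\|F(s)-F(s')\|,\qquad d_2(s,s')=n^{-1/2}\|F(s)-F(s')\|_\HS\le d_\infty(s,s').
\]
Each row and column of $F(s)-F(s')$ has at most three nonzero entries. So $d_\infty$ is at most three times the largest absolute value of an entry. Lemma \ref{lem:game}(b) now gives
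\begin{equation}\label{eq:statelip}
d_\infty(s(p),s(p'))\le n^C|p-p'|.
\end{equation}
There are at most $2^T$ possibilities for each of the following: the signs of the $\ip{q_i}\omega$, the set of turning indices, and their positions. Rounding the at most $j$ turning angles, we see that
\begin{equation}\label{eq:entropy}
\text{the set of states has a $\delta$-net for $d_\infty$ of size at most $(C/\delta)^T$},\qquad 0<\delta\le1.
\end{equation}

\subsection{An orthonormal basis for each state}

Write $V=\R^N\oplus\R^Q$, and let $y_1,\dots,y_Q$ be the standard basis of $\R^Q$. Our aim is to remove the auxiliary summand $\R^P$ from the target of $F$. Write $D$ and $E$ for the blocks of $F$ with values in $\R^N$ and $\R^P$.

If slot $h$ is held by $i$, put $\psi_h=\phi_i$ and $X_h=\cos\psi_h\,e_i-\sin\psi_h\,g_h$. If $h$ is not held by a turning index, put $\psi_h=\frac\pi2$ and $X_h=-g_h$. The $X_h$ form an orthonormal basis of the complement of the image of $F$.

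Let $\iota$ be the inclusion of $\R^P$ in $\R^N\oplus\R^P$. By the choice of $G$ we have $\|EG\|\le\frac12$, so we can define the block Householder matrix
\[
H=I-(FG-\iota)(I-EG)^{-1}(FG-\iota)^\top.
\]
We have $(FG-\iota)^\top FG=I-EG$ and $(FG-\iota)^\top(FG-\iota)=(I-EG)+(I-EG)^\top$. These identities show that $HFG=\iota$ and that $H$ is orthogonal.

Let $G^\perp\subseteq\R^N$ be the complement of the image of $G$. Choose an orthonormal basis $\gamma_1,\dots,\gamma_{N-P}$ of $G^\perp$, to be specified in Section \ref{sec:random}. Then the vectors
\[
\nu_a=HF\gamma_a\quad(a\le N-P),\qquad\xi_h=HX_h\quad(h\le P)
\]
form an orthonormal basis of $\R^N$. For each $h\le P$, we replace the triple $\nu_h,y_h,\xi_h$ by another orthonormal triple with the same span. With $\psi=\psi_h$, put
\begin{align*}
Y_h&=\sin\psi\;\nu_h+\cos\psi\;y_h,\\
\nu_h^*&=\cos\psi\,(\cos\psi\;\nu_h-\sin\psi\;y_h)-\sin\psi\;\xi_h,\\
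y_h^*&=-\sin\psi\,(\cos\psi\;\nu_h-\sin\psi\;y_h)-\cos\psi\;\xi_h.
\end{align*}
Put $\nu_a^*=\nu_a$ and $y_b^*=y_b$ for $a,b>P$. The vectors $\nu^*_a$, $y^*_b$ and $Y_h$ form an orthonormal basis of $V$. The purpose of this replacement is that $Y_h$ stays in the plane spanned by $\nu_h$ and $y_h$, whichever player holds the slot.

\begin{lemma}\label{lem:basis}
These vectors have the following properties.
\begin{enumerate}
\item[(a)] Passing from $s$ to $\bar s$ negates each $\nu_a^*$, fixes each $y_b^*$, and sends each $Y_h$ to $\pm Y_h$.
\item[(b)] Let $O(s)$ be either $HF|_{G^\perp}$ or the matrix with columns $\nu^*_a$ and $y^*_b$. Then
\begin{equation}\label{eq:twolip}
\|O(s)-O(s')\|\le C\,d_\infty(s,s'),\qquad\|O(s)-O(s')\|_\HS\le C\sqrt n\,d_2(s,s').
\end{equation}
\item[(c)] The average of $\ip{\nu^*_a(s)}{\nu^*_a(s')}$ over $a$ is at least $1-2d(\omega,\omega')/\pi-C\varepsilon$.
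\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J$ act as $-1$ on $\R^N$ and as $+1$ on $\R^P$. Then $F(\bar s)=JF(s)$ and $H(\bar s)=JH(s)J$, so each $\nu_a$ is negated. If slot $h$ is held, then $\psi_h$ is negated and $X_h(\bar s)=-JX_h(s)$, so $\xi_h$ is fixed. If it is not held, then $\psi_h$ is fixed and $\xi_h$ is negated. Substituting in the formulas gives (a).

(b) Put $\Lambda_1=\diag(\cos\psi_h)$ and $\Lambda_2=\diag(\sin\psi_h\cos\psi_h)$. Their diagonal entries are the row sums of $E$ and of $ED$. These two matrices have at most one nonzero entry per row, so $\Lambda_1$ and $\Lambda_2$ are $C$-Lipschitz functions of $F$ in both norms. The same holds for $(I-EG)^{-1}$, and hence for $H$. Moreover,
\[
\sin\psi_h\,X_h=\big(DE^\top-I+\Lambda_1^2\big)g_h,\qquad\cos\psi_h\,X_h=\big(E^\top\Lambda_1-\Lambda_2\big)g_h.
\]
So $O(s)$ is obtained by a fixed number of sums and products from $D$, $E$, $H$, $\Lambda_1$, $\Lambda_2$ and constant matrices of norm at most $1$. This gives (b).

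(c) The matrix with columns $\nu_a^*$ differs from the one with columns $D\gamma_a$ by a matrix of rank at most $3P$ and norm at most $2$. So the average is $\frac1N\sum_i\sin\phi_i(\omega)\sin\phi_i(\omega')+O(P/n)$. Now use the two properties of the $q_i$.
\end{proof}

\subsection{Placing the vertices at random}\label{sec:random}

A small change in $d_2$ moves a typical vector very little, but it can move a particular vector a long way. The next lemma says that, at any one state, few vectors of a randomly rotated system behave in this way.

\begin{lemma}\label{lem:random}
Let $\K$ be an orthogonal sum of one or two spaces $\K_i$, each of dimension at least $n/5$. Let $O(s)\colon\K\to V$ be isometric embeddings that satisfy \eqref{eq:twolip}. Let $t_i(s,s')$ be the normalized trace of the $\K_i$-block of $O(s)^\top O(s')$.

Let $(v_a)$ be at most $n+2$ vectors in the unit ball of $\K$ with $\sum_av_av_a^\top\preceq2I$, and write $v_a^i$ for their components. Let $\mathcal Y$ be a set of at most $\exp(\varepsilon^3n)$ unit vectors in $V$. Then there is a rotation $U$ preserving each $\K_i$ such that the vectors $\mu_a(s)=O(s)Uv_a$ satisfy the following.
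\begin{enumerate}
\item[(a)] For all $a,b,s,s'$ and $y\in\mathcal Y$,
\[
\Big|\ip{\mu_a(s)}{\mu_b(s')}-\sum_i\ip{v_a^i}{v_b^i}\,t_i(s,s')\Big|\le C\varepsilon,\qquad|\ip{\mu_a(s)}y|\le C\varepsilon.
\]
\item[(b)] Let $\delta$ be a power of $\frac12$ in $[n^{-1/10},\delta_0]$, where $\delta_0>0$ is absolute. For each $s$, there are at most $\delta^{-4}$ indices $a$ such that $|\mu_a(s)-\mu_a(s')|>\delta$ for some $s'$ with $d_2(s,s')\le2\delta^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $U$ uniformly from the product of the groups $SO(\K_i)$.

(a) The two expressions inside the absolute values have mean zero and are $2$-Lipschitz in $U$. Each exceeds $\varepsilon$ in absolute value with probability at most $2\exp(-c\varepsilon^2n)$. By \eqref{eq:entropy}, a union bound over an $\varepsilon$-net of states shows that (a) holds with probability tending to $1$.

(b) Fix $\delta$, and fix $s_0$ in a $\delta^6$-net of the states. Consider the states $s'$ with $d_2(s_0,s')\le3\delta^6$. At most $9\delta^8n$ columns of $F(s')-F(s_0)$ have length greater than $\delta^2$. Record which columns these are, their angles in $s'$ to accuracy $\delta^2$, and the positions of those that are turning. The positions sum to less than $n$, so the number of records is at most
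\[
\exp\big(C\delta^8n\log(1/\delta)\big)\le\exp(\delta^7n).
\]
Two states with the same record are within $C\delta^2$ in $d_\infty$. Choose one state $s'$ for each record, and let $\mathcal A$ be the resulting set of operators $O(s')-O(s_0)$. Each $A\in\mathcal A$ has $\|A\|\le2$ and $\|A\|_\HS\le C\delta^6\sqrt n$.

Suppose that (b) fails at a state within $\delta^6$ of $s_0$. If $\delta_0$ is small, there are a set $\mathcal I$ of $\delta^{-4}$ indices and operators $A_a\in\mathcal A$ with $|A_aUv_a|\ge\delta/2$ for all $a\in\mathcal I$. Hence
\[
\Big(\sum_{a\in\mathcal I}|A_aUv_a|^2\Big)^{1/2}\ge\frac1{2\delta}.
\]
For fixed $\mathcal I$ and $A_a$, the left side is a $2\sqrt2$-Lipschitz function of $U$ with mean at most $C\delta^4$. So this event has probability at most $2\exp(-cn\delta^{-2})$. The logarithm of the number of choices of $s_0$, $\mathcal I$ and $(A_a)$ is at most
\[
Cn\log(1/\delta)+\delta^{-4}\log(n+2)+\delta^3n.
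\]
For small $\delta_0$ and large $n$, this is a small fraction of $cn\delta^{-2}$. A union bound over $\delta$ completes the proof.
\end{proof}

We apply the lemma twice. First take $O=HF|_{G^\perp}$, let the $v_a$ be an orthonormal basis of $G^\perp$, and take $\mathcal Y$ empty. The rotated basis is our choice of $(\gamma_a)$, and the vectors $\mu_a$ of this application are the $\nu_a$. In particular,
\begin{equation}\label{eq:nunu}
|\ip{\nu_h(s)}{\nu_{h'}(s')}|\le C\varepsilon\qquad\text{for }h\ne h'.
\end{equation}

Next, fix a reference regular simplex, and choose $Q+P$ disjoint pairs of its vertices. The differences within these pairs are mutually orthogonal, and reflection along one of them exchanges that pair. Let $\K_2$ be the span of the first $Q$ differences. Let $\K_1$ be the orthogonal complement of all $Q+P$ differences, which has dimension $N-P$. Assign the last $P$ pairs to the slots.

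Let $O(s)\colon\K_1\oplus\K_2\to V$ send fixed orthonormal bases of $\K_1$ and $\K_2$ to $(\nu_a^*)$ and $(y_b^*)$. Let $v_a$ be the projection of vertex $a$ to $\K_1\oplus\K_2$. Let $\mathcal Y$ consist of the $y_h$ and an $\varepsilon$-net of the set of all $\nu_h(s)$, for $h\le P$. Apply Lemma \ref{lem:random} to obtain $U$ and $\mu_a(s)=O(s)Uv_a$.

Put $\sigma^2=\frac{1+\tau}2$. We define $\Delta(p)$ to have the vertices
\[
u_a=\begin{cases}\mu_a(s)\pm\sigma Y_h(s)&\text{for the two vertices $a$ in the pair of slot $h$,}\\ \mu_a(s)&\text{for all other vertices $a$.}\end{cases}
\]
This is an isometric image of the reference simplex. Negating $\K_2$, or the difference of a pair, is a symmetry of that simplex and commutes with $U$. So Lemma \ref{lem:basis}(a) gives $\Delta(-p)=-\Delta(p)$.

Call the functions $\mu_a$ and $\nu_h$, for $h\le P$, the \emph{markers}. Let $\rho(p,p')$ be the largest value of $|\mu(s)-\mu(s')|$ over all markers $\mu$. Let $M(p)$ consist of the values of the markers at $s$, together with $y_1,\dots,y_P$. We now check all parts of Proposition \ref{prop:family} except the one involving $\Psi$. Let $u=u_a(s)$ and $u'=u_b(s')$.

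\medskip\noindent\emph{Proof of (i).}
By Lemma \ref{lem:random}(a) and \eqref{eq:nunu}, inner products between a $\mu_a$ and a $Y_h$ are $O(\varepsilon)$. So are those between $Y_h(s)$ and $Y_{h'}(s')$ for $h\ne h'$. If $a$ and $b$ are distinct and do not form a chosen pair, then $\ip{v_a^1}{v_b^1}=-\tau$ and $\ip{v_a^2}{v_b^2}=0$. Hence $\ip u{u'}\ge-C\varepsilon$.

If $a=b$ is unpaired, then $\ip u{u'}\ge t_1-C\varepsilon$. If $a$ and $b$ belong to the same pair, possibly with $a=b$, then $\ip u{u'}\ge(1-\sigma^2)t_1-\sigma^2-C\varepsilon$. By Lemma \ref{lem:basis}(c), both bounds are at least $-d(\omega,\omega')/\pi-C\varepsilon$.

\medskip\noindent\emph{Proof of (ii).}
Write $\rho=\rho(p,p')$. At a single state, $\mu_a$ is orthogonal to every $Y_h$, and the $\nu_h$ and $y_h$ are orthonormal. Moving one marker from $s$ to $s'$ therefore gives
\[
\ip{\mu_a(s)}{\mu_b(s')}\ge\ip{v_a}{v_b}-\rho,\qquad|\ip{\mu_a(s)}{Y_h(s')}|\le\rho,\qquad|\ip{Y_h(s)}{Y_{h'}(s')}|\le\rho\quad(h\ne h').
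\]
If $a$ and $b$ belong to the pair of the same slot, then $\ip{v_a}{v_b}=\sigma^2-\tau$, and the term involving two $Y$'s is at least $-\sigma^2$. In every other case $\ip{v_a}{v_b}\ge-\tau$. So $\ip u{u'}\ge-\tau-4\rho$. The second assertion of (ii) follows from the formulas for $u_b$ and $Y_h$.

\medskip\noindent\emph{Proof of (iv) and of the first part of (iii).}
The bound on $\rho$ follows from \eqref{eq:statelip} and \eqref{eq:twolip}. A vertex is determined to within $\varepsilon$ by its index, an approximation to the state, and one approximate angle. So \eqref{eq:entropy} gives an $\varepsilon$-net of size $(n+2)(C/\varepsilon)^{T+1}\le\exp(\varepsilon^3n)$.

\subsection{The map $\Psi$}

We first separate states in a space of large dimension, by recording $F$ together with the few exceptional markers. For each marker $\mu$ and each $\delta$ as in Lemma \ref{lem:random}(b), put
\[
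\chi_{\mu,\delta}(s)=\sup_{s'}\big(|\mu(s)-\mu(s')|-\delta-\delta^{-6}d_2(s,s')\big)_+.
\]
This function is at most $2$ and is $C\delta^{-6}$-Lipschitz for $d_\infty$. By Lemma \ref{lem:random}(b), for given $s$ and $\delta$ it is nonzero for at most $2\delta^{-4}$ markers. Hence the vector
\[
\Gamma(s)=\Big(n^{-1/2}F(s),\ \big(\delta^9\chi_{\mu,\delta}(s),\ \delta^9\chi_{\mu,\delta}(s)\mu(s)\big)_{\mu,\delta}\Big)
\]
has length at most $C$ and is $C$-Lipschitz for $d_\infty$. We claim that
\begin{equation}\label{eq:Gamma}
|\Gamma(s)-\Gamma(s')|\ge c\rho^{11}\qquad\text{whenever }\rho=\rho(p,p')\ge n^{-1/20}.
\end{equation}
Take the largest permitted $\delta$ with $4\delta\le\rho$, so that $\delta\ge c\rho$. If $d_2(s,s')\ge\delta^7$, the first component of $\Gamma$ gives the claim. Otherwise a marker $\mu$ that attains $\rho$ has $\chi(s)\ge2\delta$, where $\chi=\chi_{\mu,\delta}$. Then
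\[
|\chi(s)\mu(s)-\chi(s')\mu(s')|+|\chi(s)-\chi(s')|\ge\chi(s)\,|\mu(s)-\mu(s')|\ge8\delta^2,
\]
which proves \eqref{eq:Gamma}.

Let $Z_0$ be a maximal antipodal $n^{-C_1}$-separated subset of $Z$, where $C_1$ is a large absolute constant. By Schoenberg's theorem there is a Euclidean-valued map $\varphi$ on $Z_0$, with $|\varphi|\le C$, such that
\[
|\varphi(p)-\varphi(p')|=|\Gamma(s)-\Gamma(s')|^{1/44}.
\]
To make it odd, put
\[
\tilde\varphi(p)=\big(\varphi(p)-\varphi(-p),\ \omega\otimes(\varphi(p)+\varphi(-p))\big).
\]
If $\ip\omega{\omega'}\ge0$, then $|\omega\otimes x-\omega'\otimes x'|^2\ge\frac12|x-x'|^2$ for all $x,x'$. So in that case $|\tilde\varphi(p)-\tilde\varphi(p')|\ge c|\varphi(p)-\varphi(p')|$.

The map $\tilde\varphi$ is H\"older in $(s,\omega)$, with exponent $\frac1{44}$ and an absolute constant. By \eqref{eq:entropy} and $m\le T$, the set of differences of its values has $\delta$-nets of size $(C/\delta)^{CT}$. Rescale this set into the unit ball and apply Lemma \ref{lem:proj} with $\eta=\frac12$. This gives a linear map $\Pi$ to a space $V_*$ of dimension $CT\le\varepsilon n$. Dividing $\Pi\tilde\varphi$ by an absolute constant, we obtain an odd map $\Psi\colon Z_0\to V_*$ with $|\Psi|\le1$ and
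\begin{align*}
|\Psi(p)-\Psi(p')|&\le C\big(n^C|p-p'|\big)^{1/88},\\
|\Psi(p)-\Psi(p')|&\ge c\rho^{3/8}\ge c\rho^{1/2}\qquad\text{if }\ip\omega{\omega'}\ge0\text{ and }\rho\ge n^{-1/20}.
\end{align*}

For large enough $C_1$, the first bound shows that $\Psi$ is $n^{C_1-1}$-Lipschitz on $Z_0$. Extend it to $\Sigma$ by Kirszbraun's theorem, take the odd part, and compose with the nearest-point map to the unit ball. This changes neither the values on $Z_0$ nor the Lipschitz bound. Moving a point of $Z$ to a nearest point of $Z_0$ changes $\Psi$, $\omega$ and $\rho$ by at most $\frac1n$. So the second bound gives the remaining part of (iii). This completes the proof of Proposition \ref{prop:family}.

\section{Spreading the family out: proving Theorem \ref{thm:main}}\label{sec:spread}

It remains to place $Z$ in $S^k$ so that the simplices vary slowly. We store the parameter $p$ at a sequence of increasing frequencies, in separate blocks of coordinates. The vector field $b$ compares each block only with the previous one, so its Lipschitz constant stays small.

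The embeddings we need are random projections of Veronese embeddings. Compare Baraniuk and Wakin \cite{BW}, who obtain constant distortion at the price of a logarithmic factor in the dimension. We accept a small polynomial distortion in order to avoid that factor.

\begin{lemma}\label{lem:veronese}
Fix an integer $q$, let $n$ be large, and let $\Sigma$ be the unit sphere of $\R^D$ with $2\le D\le n$. For each $l\in[q]$ there is a smooth odd embedding $\Phi_l\colon\Sigma\to\R^M$, where $M\le C_qD$ and $C_q$ depends only on $q$, such that $|\Phi_l|\le L^{-1}$ and
\[
L^{-3}\min\{L^ld(p,p'),1\}\le|\Phi_l(p)-\Phi_l(p')|\le L^{l-1}d(p,p').
\]
Moreover, $|\Phi_l''|\le L^{2l-1}$ along every great circle parametrized by arc length.
\end{lemma}

\begin{proof}
Choose an odd integer $R\in[L^{2l},L^{2l}+2]$ and put $\varphi(p)=p^{\otimes R}$. Then $\ip{\varphi(p)}{\varphi(p')}=\cos^R\theta$, where $\theta=d(p,p')$. Hence $|\varphi(p)-\varphi(p')|\ge c\min\{\sqrt R\,\theta,1\}$. Along great circles, $|\varphi'|^2=R$ and $|\varphi''|^2=3R^2-2R$.

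Let $X$ consist of all the vectors $\varphi(p)$, $\varphi'/\sqrt R$, $\varphi''/(2R)$ and $(\varphi(p)-\varphi(p'))/2$. Each of these four sets is the image of a subset of $\Sigma\times\Sigma$ under an $n^{C_q}$-Lipschitz map. Put $K=L^{1/10}$. Lemma \ref{lem:proj}, with $\eta$ small in terms of $q$, gives a linear map $\Pi$ to $\R^M$ that changes the length of each $x\in X$ with $|x|\ge\frac1n$ by a factor of at most $K$.

If $\sqrt R\,\theta\le1/(2K^2)$, then Taylor's theorem gives
\[
|\Pi\varphi(p)-\Pi\varphi(p')|\ge\sqrt R\,\theta/K-KR\theta^2\ge\sqrt R\,\theta/(2K).
\]
Otherwise $|\varphi(p)-\varphi(p')|\ge cK^{-2}$, and so $|\Pi\varphi(p)-\Pi\varphi(p')|\ge cK^{-3}$. The upper bounds follow directly from the choice of $\Pi$. Thus $\Phi_l=L^{-2}\Pi\varphi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:lower}, we need only the upper bound. It suffices to treat large $n$, since the range of $k$ is empty when $n<1/\alpha$. With $C_0$ as in Proposition \ref{prop:family}, put
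\[
q=200(C_0+5),\qquad\eta=\frac{r^2}{800\,C_0},\qquad t=L^{-6}.
\]
Choose $\varepsilon\le\min\{\varepsilon_0,\eta/200\}$ so small that $(2qC_q+2)\varepsilon<1$. Take $\alpha\le\varepsilon$ and the objects given by Proposition \ref{prop:family}. Take the embeddings $\Phi_1,\dots,\Phi_q$ of $\Sigma$ given by Lemma \ref{lem:veronese}. By the choice of $\varepsilon$, we can identify $V_0$, $V_*$ and the targets $V_1,\dots,V_q$ of the $\Phi_l$ with mutually orthogonal subspaces of $V$. Write $v_0,v_*,v_1,\dots,v_q$ for the corresponding components of $v$.

\medskip\noindent\textbf{Step 1: decoding.}
We check the reach condition for $\Phi_l(\Sigma)$ with $\rho=L^{-5}$. Let $x=\Phi_l(p)$, $y=\Phi_l(p')$ and $\theta=d(p,p')$. If $L^l\theta\le1$, then the distance from $y-x$ to the tangent space at $x$ is at most $L^{2l-1}\theta^2/2\le L^5|y-x|^2/2$. Otherwise it is at most $|y-x|\le L^3|y-x|^2$.

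So on the $2t$-neighborhood of $\Phi_l(\Sigma)$ we can define an odd map $\pi_l$ to $\Sigma$, by taking the nearest point and applying $\Phi_l^{-1}$. For $y,y'$ in this neighborhood,
\begin{equation}\label{eq:decode}
|y-y'|\le L^{-4}\quad\Longrightarrow\quad d(\pi_ly,\pi_ly')\le2L^{3-l}|y-y'|.
\end{equation}
Given an odd $L^l$-Lipschitz map $f$ on $\Sigma$ with $|f|\le1$, define
\[
f^{[l]}(y)=\clip\big(2-\dist(y,\Phi_l(\Sigma))/t\big)\,f(\pi_ly),\qquad y\in V_l,
\]
with value zero outside the neighborhood. By \eqref{eq:decode}, this map is odd and $2L^6$-Lipschitz.

\medskip\noindent\textbf{Step 2: the vector field.}
Put
\[
\Theta=\frac1L\cdot\frac{\beta}{\max\{|\beta|,n^{-4}\}}.
\]
Both $\Theta$ and $\Psi$ are $L^q$-Lipschitz, and $\Phi_{l+1}$ is $L^l$-Lipschitz. For $x=(v,w)\in S^k$ with $|v|\le4r$, let $p_0\in\Sigma$ be the normalization of $(v_0,w)$, and put
\[
\mathcal E(x)=\Phi_1(p_0)+\sum_{l=1}^{q-1}\Phi_{l+1}^{[l]}(v_l)+r\,\Psi^{[q]}(v_q)-\Theta^{[q]}(v_q).
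\]
The terms take values in $V_1$, $V_{l+1}$, $V_*$ and $V_0$ respectively, and $|\mathcal E|\le2r$. Define
\[
b(x)=v-\clip(4-|v|/r)\,\mathcal E(x).
\]
This map is odd and $L^7$-Lipschitz. It is within $2r$ of $v$, and equals $v$ when $|v|\ge4r$.

\medskip\noindent\textbf{Step 3: points of the core.}
Let $x\in\core$, so that $|b(x)|\le t$. Then $|v|\le3r$ and $b(x)=v-\mathcal E(x)$. The $V_1$-component gives $|v_1-\Phi_1(p_0)|\le t$. So $p_1=\pi_1(v_1)$ is defined, and the cutoff at $v_1$ equals $1$. Continuing inductively, we obtain $p_l=\pi_l(v_l)$ with
\[
|v_l-\Phi_l(p_{l-1})|\le t,\qquad d(p_{l-1},p_l)\le2L^{3-l}t,
\]
where the second bound comes from \eqref{eq:decode}. Put $\hat p=p_q=(\hat v,\hat w)$. Then $d(p_0,\hat p)\le4L^{-4}$, and the remaining components give
\begin{equation}\label{eq:last}
|v_*-r\Psi(\hat p)|\le t,\qquad|v_0+\Theta(\hat p)|\le t.
\end{equation}

We claim that $\hat p\in Z$. If not, then $\Theta(\hat p)=e/L$, where $e$ is the unit vector in the direction of $\beta(\hat p)$. Since $|\beta(\hat p)-\hat v|\le\frac1n$, we have $\ip{\hat v}e\ge-\frac1n$. Also $v_0$ is within $4L^{-4}$ of $\varrho\hat v$, where $\varrho=|(v_0,w)|\le1$. Hence
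\[
\ip{v_0+\Theta(\hat p)}e\ge L^{-1}-\tfrac1n-4L^{-4}>t,
\]
contradicting \eqref{eq:last}. We may therefore put $\Delta(x)=\Delta(\hat p)$ and $M(x)=M(\hat p)$. Since $\hat p$ is odd in $x$, we have $\Delta(-x)=-\Delta(x)$.

\medskip\noindent\textbf{Step 4: the hypotheses of Theorem \ref{thm:framework}.}
Condition (c) is Proposition \ref{prop:family}(iv). For (b), let $x,x'\in\core$ with $d(x,x')\le\frac{2\pi}3$. Since $|v|,|v'|\le3r$, the angle between $w$ and $w'$ is at most $1.1\,d(x,x')$. The angle between $\hat w$ and $\hat w'$ differs from it by $O(L^{-4})$. So (b) follows from Proposition \ref{prop:family}(i).

For (a), by Proposition \ref{prop:family}(ii), it suffices to show that
\[
\rho(\hat p,\hat p')\le|x-x'|/100\qquad\text{whenever }|x-x'|\le\eta.
\]
If $|x-x'|\le L^{-4}$, then \eqref{eq:decode} and Proposition \ref{prop:family}(iii) give
\[
\rho(\hat p,\hat p')\le2n^{C_0}L^{3-q}|x-x'|\le|x-x'|/100.
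\]
If $L^{-4}\le|x-x'|\le\eta$, then \eqref{eq:last} gives $r|\Psi(\hat p)-\Psi(\hat p')|\le|x-x'|+2t\le2|x-x'|$. Hence, by the second part of (iii),
\[
\rho(\hat p,\hat p')\le\frac{4C_0}{r^2}|x-x'|^2+2n^{-1/20}\le\frac{|x-x'|}{100}.
\]
Here we used the choice of $\eta$ and the equality $L^{-4}=n^{-1/50}$. Theorem \ref{thm:framework} now gives $2\,d_\gh(S^n,S^k)\le\zeta_n$.
\end{proof}

\section{Conclusion}

We have determined $d_\gh(S^n,S^k)$ exactly in a linear range of dimensions, and with it the order of the length of the first plateau. We have not located the end of that plateau. Both the game and the corrugation use large constant multiples of the dimension they act on, so our method is unlikely to do so.

\begin{question}
What is the largest $k$ for which $2\,d_\gh(S^n,S^k)=\zeta_n$? Does its ratio to $n$ converge?
\end{question}

The corresponding topological problem is solved for a few values of $n$ in \cite{LMW2}. For example, $c_{2,k}=\zeta_2$ exactly for $3\le k\le6$. The metric problem imposes Lipschitz conditions that the topological one does not, and we do not know whether they ever matter on the first plateau.

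\begin{question}
Does $c_{n,k}=\zeta_n$ imply $2\,d_\gh(S^n,S^k)=\zeta_n$? In particular, is $2\,d_\gh(S^2,S^6)=\zeta_2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{polymath} H.~Adams et al. Gromov--Hausdorff distances, Borsuk--Ulam theorems, and Vietoris--Rips complexes. \emph{Algebr. Geom. Topol.}, to appear. arXiv:2301.00246.

\bibitem{Assouad} P.~Assouad. Plongements lipschitziens dans $\R^n$. \emph{Bull. Soc. Math. France} 111 (1983), 429--448.

\bibitem{BW} R.~Baraniuk and M.~Wakin. Random projections of smooth manifolds. \emph{Found. Comput. Math.} 9 (2009), 51--77.

\bibitem{BP} M.~Barratt and S.~Priddy. On the homology of non-connected monoids and their associated groups. \emph{Comment. Math. Helv.} 47 (1972), 1--14.

\bibitem{BBI} D.~Burago, Yu.~Burago, and S.~Ivanov. \emph{A Course in Metric Geometry}. American Mathematical Society, 2001.

\bibitem{Federer} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93 (1959), 418--491.

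\bibitem{HJ} M.~Harrison and R.~A.~Jeffs. Quantitative upper bounds on the Gromov--Hausdorff distance between spheres. arXiv:2309.11237.

\bibitem{HK} B.~Hunt and V.~Kaloshin. Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces. \emph{Nonlinearity} 12 (1999), 1263--1275.

\bibitem{KLM} D.~Kim, S.~Lim, and F.~M\'emoli. The Gromov--Hausdorff distance between consecutive spheres. arXiv:2608.13264.

\bibitem{LMS} S.~Lim, F.~M\'emoli, and Z.~Smith. The Gromov--Hausdorff distance between spheres. \emph{Geom. Topol.} 27 (2023), 3733--3800.

\bibitem{LMW1} S.~Lim, F.~M\'emoli, and Q.~Wang. Gromov--Hausdorff distances between spheres: asymptotics and Vietoris--Rips coindex bounds. arXiv:2609.07778.

\bibitem{LMW2} S.~Lim, F.~M\'emoli, and Q.~Wang. The first plateau for the Vietoris--Rips coindex of spheres. arXiv:2612.10355.

\bibitem{Meckes} E.~Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.

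\bibitem{Nash} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{Razborov} A.~Razborov. Lower bounds for the polynomial calculus. \emph{Comput. Complexity} 7 (1998), 291--324.

\bibitem{RM} S.~Rodr\'iguez Mart\'in. Some novel constructions of optimal Gromov--Hausdorff-optimal correspondences between spheres. arXiv:2409.02248.

\bibitem{Schoenberg} I.~J.~Schoenberg. Metric spaces and positive definite functions. \emph{Trans. Amer. Math. Soc.} 44 (1938), 522--536.

\bibitem{Vershynin} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
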